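\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ar}{{\rm ar}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Anti-Ramsey Numbers of Expansions of Arbitrary Graphs in Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anti-Ramsey number $\ar(n,r,H)$ is the least number of colors that forces a rainbow copy of $H$ in an edge-colored complete $r$-graph on $n$ vertices. Li, Tang and Yan determined it for the expansion $F^{(r)}$ of a doubly edge-$p$-critical 2-graph $F$ with $p>r$. We remove both hypotheses at the cost of an additive constant: for every 2-graph $F$ with at least two edges and every $r\ge4$, the difference between $\ar(n,r,F^{(r)})$ and the Tur\'an number of $\{(F-e)^{(r)}:e\in F\}$ is bounded independently of $n$. The previous general bound was $O(n^2)$. We give a condition under which the difference is exactly $2$, and show that it can be arbitrarily large even when $r$ and $\chi(F)$ are fixed. For $r=3$ the difference is always $O(n)$, and it is bounded for a wide class of graphs. We also extend the exact formulas of Li, Tang and Yan, for all $p>r\ge3$, to graphs with any number of critical edges.
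\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-subsets of a vertex set, and $|H|$ denotes the number of edges of $H$. We write $K_n^r$ for the complete $r$-graph on $[n]=\{1,\dots,n\}$. An edge-colored $r$-graph is \emph{rainbow} if its edges have distinct colors. The \emph{anti-Ramsey number} $\ar(n,r,H)$ is the least $c$ such that every edge-coloring of $K_n^r$ with at least $c$ colors has a rainbow copy of $H$. The \emph{Tur\'an number} $\ex(n,r,\mathcal H)$ is the largest size of an $r$-graph on $[n]$ containing no member of the family $\mathcal H$.

The \emph{expansion} $F^{(r)}$ of a 2-graph $F$ is formed by enlarging each edge with its own $r-2$ new vertices. Throughout, $F$ has at least two edges, $\tau=|V(F^{(r)})|$, and
\[
\cF_j=\{(F-E)^{(r)}:E\subseteq F,\ |E|=j\}\qquad(j=1,2),
\]
where no vertices are removed when edges are deleted. Give distinct colors to the edges of a largest $\cF_1$-free $r$-graph, and one further color to all other $r$-sets. This creates no rainbow $F^{(r)}$, so for $n\ge\tau$,
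\begin{equation}\label{lower}
\ar(n,r,F^{(r)})\ge\ex(n,r,\cF_1)+2.
\end{equation}

Anti-Ramsey numbers were introduced by Erd\H os, Simonovits and S\'os \cite{ESS}, whose general theorem shows that \eqref{lower} is tight up to $o(n^r)$. For $r\ge3$, Liu and Song \cite{LS} reduced the error to $O(n^2)$. Their error term is given by the Tur\'an number of a family of 2-graphs derived from $F$, and it is quadratic whenever $\chi(F)\ge4$. Exact results are known for particular expansions, including those of paths and cycles \cite{GLS,TLY} and of certain trees with an added edge \cite{LSY}. Deng, Hou, Liu and Yang \cite{DHLY} obtained exact results for vertex-disjoint copies of a hypergraph.

Given a partition of $V(F)$, call an edge \emph{inner} if its ends lie in the same part. For $s\ge0$, we say that $F$ is \emph{doubly edge-$(p,s)$-critical} if
\begin{itemize}
\item[(C1)] deleting at most $s$ vertices and at most one edge always leaves chromatic number at least $p$;
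\item[(C2)] some $(p-1)$-partition of $V(F)$ has exactly $s+2$ inner edges, at least $s+1$ of which lie in one part.
\end{itemize}
The \emph{class} of $F$ is the least $\ell$ such that, for some set $I$ of at most $s$ vertices, $F-I$ has a $(p-1)$-partition with exactly $\ell$ inner edges, no two in the same part. If no such $\ell$ exists, the class is $p$. By (C1), the class lies between $2$ and $p$.

For $s=0$ these are the \emph{doubly edge-$p$-critical} graphs, whose anti-Ramsey numbers were found by Jiang and Pikhurko \cite{JP}. Li, Tang and Yan \cite{LTY} proved the following hypergraph version, and similar results were obtained independently in \cite{LS}. Let $T_p(n,r)$ be the balanced complete $(p-1)$-partite $r$-graph on $n$ vertices, and let $t_p(n,r)$ be its size.

\begin{theorem}[\cite{LTY}]\label{old}
Let $p>r\ge3$, and let $F$ be doubly edge-$p$-critical of class $\ell$. For large $n$, the number $\ar(n,r,F^{(r)})$ equals $t_p(n,3)+\ell$ if $r=3$, and $t_p(n,r)+2$ if $r\ge4$.
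\end{theorem}

Our aim is to treat all 2-graphs $F$. The first parts of the next two theorems assume neither criticality nor any relation between $r$ and $\chi(F)$.

\begin{theorem}\label{three}
Let $F$ be a 2-graph, $r=3$ and $n\ge2\tau$.
\begin{itemize}
\item[\rm(i)] We have $2\le\ar(n,3,F^{(3)})-\ex(n,3,\cF_1)\le\tau|F|n$.
\item[\rm(ii)] Let $p=\min_{e\in F}\chi(F-e)\ge4$. Suppose that $V(F)$ has a partition $U_1\cup\dots\cup U_{p-1}$ such that each component of $F[U_1]$ has at most one cycle, and at most one inner edge lies outside $U_1$. Then $\ar(n,3,F^{(3)})=\ex(n,3,\cF_1)+O(1)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{four}
Let $F$ be a 2-graph, $r\ge4$ and $n\ge2\tau$.
\begin{itemize}
\item[\rm(i)] We have $2\le\ar(n,r,F^{(r)})-\ex(n,r,\cF_1)\le4\tau^2|F|$.
\item[\rm(ii)] If $|F|\ge3$ and $\ex(n,r,\cF_1)\ge\ex(n,r,\cF_2)+2\tau^3\binom{n-1}{r-1}$, then
\[
\ar(n,r,F^{(r)})=\ex(n,r,\cF_1)+2.
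\]
\end{itemize}
\end{theorem}

Theorem~\ref{four}(ii) also applies to graphs whose chromatic number is unaffected by deleting two edges; see Corollary~\ref{cor}. One might therefore expect equality in \eqref{lower} for every $F$ when $r\ge4$ and $n$ is large. This is false, and the constant in Theorem~\ref{four}(i) cannot be bounded in terms of $r$ and $\chi(F)$.

\begin{theorem}\label{example}
For all $p>r\ge4$ and $q\ge2$ there is a 2-graph $F$, with $\chi(F)=\chi(F-e)=p$ for every edge $e$, such that $\ar(n,r,F^{(r)})\ge\ex(n,r,\cF_1)+q+1$ for all large $n$.
\end{theorem}

Our last result gives explicit values, and its case $s=0$ is Theorem~\ref{old}. Let $T_{p,s}(n,r)$ consist of $T_p(n-s,r)$, a set $S$ of $s$ further vertices, and all $r$-sets meeting $S$. Its size is
\[
t_{p,s}(n,r)=t_p(n-s,r)+\binom nr-\binom{n-s}r.
\]

\begin{theorem}\label{exact}
Let $p>r\ge3$ and $s\ge0$, and let $F$ be doubly edge-$(p,s)$-critical of class $\ell$. For large $n$,
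\[
\ar(n,r,F^{(r)})=\begin{cases}t_{p,s}(n,3)+\ell,&r=3,\\ t_{p,s}(n,r)+2,&r\ge4.\end{cases}
\]
\end{theorem}

For example, $s+2$ disjoint copies of $K_p^2$ form such a graph of class $2$. A complete $(p-1)$-partite graph with large parts, together with a matching of size $s+2$ inside one part, is one of class $p$. We have not decided whether the linear term in Theorem~\ref{three}(i) can be replaced by a constant for every $F$.

As in \cite{LTY,LS}, we study rainbow copies of members of $\cF_1$ with disjoint color sets. The main new observation is that a single $r$-set can complete two such copies even when they lack edges at different pairs. Theorems~\ref{example} and \ref{exact} also use the stability method of Pikhurko \cite{P}. Section 2 contains the common lemmas, Section 3 treats $r=3$, and Section 4 treats $r\ge4$.

\section{Preliminaries}

We denote an edge-coloring of $K_n^r$ by $C$, and the set of colors on a subgraph $Q$ by $C(Q)$. The coloring is \emph{rainbow $F^{(r)}$-free} if it has no rainbow copy of $F^{(r)}$. In a copy of an expansion, the vertices of the underlying 2-graph are the \emph{skeleton} vertices, and the others are the \emph{added} vertices.

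A \emph{near-copy} is a pair $(Q,P)$, where $Q$ is a rainbow copy of $(F-e)^{(r)}$ for some $e\in F$ and $P$ is the image of $e$. Following \cite{LTY}, we call $P$ the \emph{terminal pair}. Note that $|V(Q)\setminus P|=\tau-r$. In a rainbow $F^{(r)}$-free coloring,
\begin{equation}\label{terminal}
C(f)\in C(Q)\quad\text{for every $r$-set $f$ with $f\cap V(Q)=P$.}
\end{equation}
A \emph{rainbow collection} is a set of near-copies with pairwise disjoint color sets.

\begin{lemma}\label{two}
Let $n\ge2\tau$, and let $(Q,P)$ and $(Q',P')$ be near-copies in a rainbow $F^{(r)}$-free coloring. Put $W=V(Q)\setminus P$ and $W'=V(Q')\setminus P'$. If $|P\cup P'|\le r$ and $P\cap W'=P'\cap W=\emptyset$, then $C(Q)\cap C(Q')\ne\emptyset$.
\end{lemma}

\begin{proof}
The set $[n]\setminus(W\cup W')$ contains $P\cup P'$ and has at least $r$ elements. Choose an $r$-subset $f\supseteq P\cup P'$ of it. By \eqref{terminal}, $C(f)\in C(Q)\cap C(Q')$.
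\end{proof}

\begin{lemma}\label{collection}
Let $r\ge3$ and $n\ge2\tau$. Let $\{(Q_i,P_i):i\in[m]\}$ be a maximal rainbow collection in a rainbow $F^{(r)}$-free coloring with $c$ colors. Then
\begin{itemize}
\item[\rm(i)] each vertex lies in $P_i$ for at most $2\tau$ indices $i$, and hence $m\le\tau n$;
\item[\rm(ii)] if $r\ge4$, then $m\le4\tau^2$;
\item[\rm(iii)] there is a rainbow $\cF_1$-free subgraph $G$ with $|G|=c-m(|F|-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $W_i=V(Q_i)\setminus P_i$. Suppose that $P_i=\{v,x_i\}$ for $d$ indices $i$. For any two of them, $|P_i\cup P_j|\le3$ and $v\notin W_i\cup W_j$. Lemma~\ref{two} therefore gives $x_j\in W_i$ or $x_i\in W_j$. In particular, the $x_i$ are distinct. Hence $\binom d2\le d(\tau-r)$, so $d\le2\tau$. This proves (i).

If $r\ge4$, then Lemma~\ref{two} shows for all $i\ne j$ that $P_j$ meets $W_i$ or $P_i$ meets $W_j$. By (i), each $W_i$ meets at most $2\tau(\tau-r)$ of the pairs $P_j$. Thus $\binom m2\le2\tau(\tau-r)m$, which gives (ii).

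For (iii), take one edge of each color outside $\bigcup_iC(Q_i)$. A member of $\cF_1$ among these edges would extend the collection.
\end{proof}

The remaining lemmas concern the range $p>r\ge3$, with $n$ large. From now on $k=p-1$. We write $x\ll y$ when $x$ is positive and sufficiently small in terms of $y$. Implicit constants depend only on $r$, $p$ and the forbidden graph.

A \emph{link set} of a vertex $v$ in an $r$-graph $G$ is a set $f\setminus\{v\}$ with $v\in f\in G$, and $d_G(v)$ is the number of these sets. A pair is \emph{big} if it lies in at least $n^{r-5/2}$ edges of $G$, and \emph{small} otherwise. Every big pair lies in an edge that otherwise avoids any given bounded set of vertices. If $G$ is rainbow, this edge can also avoid any given bounded set of colors. Consequently, once a skeleton has been placed and some of its edges have been expanded, we can complete the expansion greedily provided all remaining skeleton edges are big. If $G$ and the expanded part are rainbow, the whole copy can be made rainbow.

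Let $V_1,\dots,V_k$ be disjoint vertex sets, each of size at least $n/(2k)$. A subset of their union is \emph{crossing} if it has at most one vertex in each $V_i$. A crossing $r$-set not in $G$ is \emph{missing}. For a vertex set $D$, let $N_i(D)$ be the set of vertices of $V_i$ that form a big pair with every vertex of $D$. Each small crossing pair lies in $\Omega(n^{r-2})$ missing sets, which gives two facts.
\begin{itemize}
\item[(F1)] If at most $\delta n^r$ sets are missing, then $O(\delta n^2)$ crossing pairs are small.
\item[(F2)] A vertex in at most $\eps n^{r-1}$ missing sets lies in $O(\eps n)$ small crossing pairs.
\end{itemize}

We use the following consequence of Pikhurko's stability results \cite{P}, in the form recorded in \cite[Lemma 2.3]{LTY}.

\begin{lemma}[\cite{P}]\label{stability}
Let $H$ be a fixed 2-graph with $\chi(H)=p>r$, and let $1/n\ll\eta\ll\delta$. Every $H^{(r)}$-free $r$-graph on $n$ vertices with at least $t_p(n,r)-\eta n^r$ edges differs from a copy of $T_p(n,r)$ in at most $\delta n^r$ edges.
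\end{lemma}

The next lemma sharpens this when the inner edges of $H$ form a matching. The corresponding Tur\'an theorem for 2-graphs is due to Simonovits \cite{S}. Related Tur\'an theorems for expansions were proved by Gerbner \cite{G} for disjoint unions of edge-critical graphs, and by Zhang, Liu, Tang and Hong \cite{ZLTH} for $p=r+1$. An averaging over neighborhoods similar to the one below also appears in \cite{ZLTH}.

\begin{lemma}\label{structure}
Let $p>r\ge3$ and $s\ge0$. Let $H$ be a 2-graph with a $k$-partition whose inner edges form a matching of size $s+1$ in one part, and let $1/n\ll\eta\ll\eps\ll1/|V(H)|,1/p$. Suppose that $G$ is an $H^{(r)}$-free $r$-graph on $[n]$ with
\[
|G|\ge t_p(n-s,r)+s\binom n{r-1}-\eta n^{r-1}.
\]
Then there is a partition $[n]=S\cup V_1\cup\dots\cup V_k$, with $|S|=s$ and $|V_i|\ge n/(2k)$, such that
\begin{itemize}
\item[\rm(i)] every edge of $G-S$ is crossing;
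\item[\rm(ii)] every vertex outside $S$ lies in at most $\eps n^{r-1}$ missing sets;
\item[\rm(iii)] $d_G(v)\ge\binom{n-1}{r-1}-\eps n^{r-1}$ for every $v\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose constants $\eta\ll\delta\ll\beta\ll\gamma\ll\eps$. By enlarging $H$, we may assume that its parts are nonempty and completely joined to each other, so that $\chi(H)=p$. Take a partition $[n]=V_1\cup\dots\cup V_k$ maximizing the number of crossing edges of $G$. Lemma~\ref{stability}, applied with an error much smaller than $\delta$, shows that this number is close to $t_p(n,r)$. It follows that at most $\delta n^r$ sets are missing and that $\bigl||V_i|-n/k\bigr|\le\delta n$ for all $i$.

Call a vertex \emph{typical} if it lies in at most $\eps n^{r-1}$ missing sets. Call a set $D$ \emph{rich} if $|N_i(D)|\ge\beta n$ for all $i$; the empty set is rich. Let $A_j$ be the set of vertices that have at least $\beta n^{r-1}$ link sets with two or more vertices in $V_j$.

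\begin{claim}\label{embed}
Let $j\in[k]$.
\begin{itemize}
\item[\rm(a)] If $D$ is rich, then $|A_j\cup D|\le s$.
\item[\rm(b)] There are no $s+1-|A_j|$ disjoint edges in $G-A_j$ that each contain two typical vertices of $V_j$.
\end{itemize}
\end{claim}

\begin{proof}
Assign the parts of $H$ to $V_1,\dots,V_k$, with the part containing the matching assigned to $V_j$.

If (a) fails, assign the matching edges to $s+1$ distinct vertices $v\in A_j\cup D$. For $v\in A_j$, choose a random link set of $v$ having two vertices in $V_j$. Map the ends of the matching edge to these two vertices, and expand it by the corresponding edge of $G$. For $v\notin A_j$, map one end of the matching edge to $v$. Map every remaining vertex of $H$ to a random vertex of the appropriate set $N_i(D)$.

The choices are uniform and independent, and each contains any given vertex with probability at most $1/(\beta n)$. By (F1) and a union bound, with probability $1-O(\delta/\beta^2)>0$ they are disjoint from each other and from the fixed vertices, and all crossing pairs between different choices are big. Every edge of $H$ not yet expanded is then big. So $G$ contains $H^{(r)}$, a contradiction.

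If (b) fails, use the given edges to expand $s+1-|A_j|$ matching edges, with typical vertices of $V_j$ as their ends. Let $D$ be the set of these ends. By (F2), $|N_i(D)|\ge\beta n$ for $i\ne j$. Treat the other matching edges using $A_j$ as above, and choose the remaining vertices at random from $V_j$ and from the sets $N_i(D)$ with $i\ne j$. The same estimate gives a contradiction.
\end{proof}

Let $X$ consist of one uniformly random vertex from each part, chosen independently. For a vertex set $Y$, let $Y_X$ be the set of vertices of $Y$ forming a big pair with every vertex of $X$. Let $\pi_v$ be the probability that $v$ has this property. A given non-rich set is contained in $Y_X$ with probability at most $2k\beta$. Hence non-rich outcomes contribute at most $|Y|2^{|Y|+1}k\beta$ to $\mathbb E|Y_X|$, and Claim~\ref{embed}(a) gives
\begin{equation}\label{pi}
\sum_{v\in Y}\pi_v=\mathbb E|Y_X|\le s+|Y|2^{|Y|+1}k\beta.
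\end{equation}

Let $B'$ be the set of vertices outside $\bigcup_jA_j$ that lie in at least $\gamma n^{r-1}$ non-crossing edges. A vertex $v\in B'$ has at most $k\beta n^{r-1}$ non-crossing link sets. So it has at least $\gamma n^{r-1}/2$ crossing link sets meeting its own part. Every other part meets at least as many crossing link sets of $v$, since otherwise moving $v$ there would increase the number of crossing edges. Therefore $|N_i(\{v\})|\ge\gamma n/3$ for all $i$. In particular, $\{v\}$ is rich and $\pi_v\ge(\gamma/3)^k$.

By \eqref{pi}, $B'$ has no subset of size $\lceil(s+1)(3/\gamma)^k\rceil$. Thus the size of $B=B'\cup\bigcup_jA_j$ is bounded in terms of $\gamma$. Writing $\alpha_v=|\{j:v\in A_j\}|/k$, we obtain
\begin{equation}\label{sums}
\sum_{v\in B}\alpha_v=\frac1k\sum_{j=1}^k|A_j|\le s,\qquad\sum_{v\in B}\pi_v\le s+\gamma.
\end{equation}

Next we bound the degrees. Let $a$ be the probability that $r-1$ independent uniform elements of $[k]$ are not all distinct, and put $b=(1-a)(r-1)/k$. Both numbers are positive. By symmetry among the parts, a proportion at least $a(1-\alpha_v)-O(\delta)$ of all $(r-1)$-sets have two vertices in some $V_j$ with $v\notin A_j$. At most $k\beta n^{r-1}$ of these are link sets of $v$.

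A random $(r-1)$-subset of $X$ contains a vertex not forming a big pair with $v$ with probability at least $(1-\pi_v)(r-1)/k$. So a proportion at least $b(1-\pi_v)-O(\delta)$ of all $(r-1)$-sets are crossing and contain such a vertex. Only $o(n^{r-1})$ of these are link sets of $v$. The two families just considered are disjoint, whence
\begin{equation}\label{degree}
d_G(v)\le\bigl(1-a-b+a\alpha_v+b\pi_v+O(\beta)\bigr)\binom n{r-1}.
\end{equation}

Let $L$ be the set of non-typical vertices outside $B$. By Claim~\ref{embed}(b), there are no $ks+1$ disjoint non-crossing edges avoiding $B\cup L$. Such edges are therefore covered by at most $rks$ vertices outside $B$, and their number is $O(\gamma n^{r-1})$. At most $|L|\gamma n^{r-1}$ non-crossing edges meet $L$, while at least $|L|\eps n^{r-1}/(2r)$ missing sets avoid $B$. Hence
\begin{equation}\label{rest}
|G-B|\le t_p(n-|B|,r)+O(\gamma n^{r-1})-\frac{\eps|L|}{3r}n^{r-1}.
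\end{equation}
For bounded $m$ we have $t_p(n-m,r)=t_p(n,r)-m(1-a-b+o(1))\binom n{r-1}$. Sum \eqref{degree} over $B$, add \eqref{rest}, and compare with the lower bound on $|G|$. As $|B|\beta\le\gamma$, this gives
\[
a\sum_{v\in B}\alpha_v+b\sum_{v\in B}\pi_v\ge(a+b)s+\frac{\eps|L|}{3r}-O(\gamma).
\]
Together with \eqref{sums}, this forces $L=\emptyset$, $|A_j|=s$ for all $j$, and $\mathbb E|B_X|\ge s-O(\gamma)$.

Non-rich outcomes contribute at most $\gamma$ to this expectation, so there is a rich set $S$ of size $s$. By Claim~\ref{embed}(a), $A_j=S$ for all $j$. The same claim gives $B'=\emptyset$, since each vertex of $B'$ forms a rich singleton. Thus $B=S$. Remove $S$ from the parts. Now (ii) holds because $L=\emptyset$, and (i) follows from Claim~\ref{embed}(b). Finally, \eqref{rest} gives $\sum_{v\in S}d_G(v)\ge s\binom n{r-1}-O(\gamma n^{r-1})$, which implies (iii).
\end{proof}

\begin{lemma}\label{mono}
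Let $p>r\ge3$, let $F$ be doubly edge-$(p,s)$-critical, and let $n$ be large. For every rainbow $F^{(r)}$-free coloring with at least $t_{p,s}(n,r)$ colors, there is a partition $[n]=S\cup V_1\cup\dots\cup V_k$, with $|S|=s$ and $|V_i|\ge n/(2k)$, such that each family
\[
E_i=\{f\in K_n^r:f\cap S=\emptyset,\ |f\cap V_i|\ge2\}
\]
is monochromatic.
\end{lemma}

\begin{proof}
Fix a partition of $V(F)$ as in (C2). If $s\ge1$, its inner edges are pairwise disjoint. Otherwise $s$ vertices would cover all but at most one of them, contrary to (C1). So in all cases some $H=F-e$ satisfies the hypothesis of Lemma~\ref{structure}. By Lemma~\ref{collection}, there is a rainbow $H^{(r)}$-free subgraph $G$ with at least $t_{p,s}(n,r)-O(n)$ edges. Apply Lemma~\ref{structure} to $G$ with a small $\eps$.

Fix $i\in[k]$ and two inner edges $e_1,e_2$. Assign the parts of $F$ to $V_1,\dots,V_k$ so that the part containing $e_1$ is assigned to $V_i$.

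\medskip\noindent{\bf Case 1.} $e_1$ and $e_2$ are disjoint.

Let $f,f'\in E_i$, and choose pairs $P\subseteq f\cap V_i$ and $P'\subseteq f'\cap V_i$. Map each vertex of $F$ outside $e_1$ to a random vertex of its assigned part. Expand $e_2$ to an $r$-set $g$ using $r-2$ random vertices outside $S$. Expand each of the other $s$ inner edges, apart from $e_1$, using its own vertex of $S$ and $r-3$ random vertices outside $S$. All choices are uniform and independent.

By Lemma~\ref{structure} and (F2), the following hold with probability $1-O(\eps)$. The random vertices are distinct and avoid $f\cup f'$. Every crossing pair joining a random vertex to another one, or to a vertex of $P\cup P'$, is big. The $s$ sets through $S$ belong to $G$, and none has the color of $f$, $f'$ or $g$. For the last assertion, note that these sets are independent of $g$ and that $G$ has at most three edges with these colors.

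Fix such an outcome. If $C(f)\ne C(g)$, map $e_1$ to $P$, expand it by $f$, and complete a rainbow $F^{(r)}$ greedily. Hence $C(f)=C(g)$, and likewise $C(f')=C(g)$.

\medskip\noindent{\bf Case 2.} $e_1$ and $e_2$ share a vertex, so that $s=0$.

Suppose that $f,f'\in E_i$ have exactly one common vertex and that it lies in $V_i$. Then they can be used to expand $e_1$ and $e_2$. By (F2), the other skeleton vertices can be placed greedily so that all other edges of $F$ are big. Thus $C(f)=C(f')$. Any two disjoint members of $E_i$ are both related in this way to a third member, and any two members of $E_i$ are disjoint from a third. So $E_i$ is monochromatic.
\end{proof}

For the lower bounds in Theorem~\ref{exact} we need one more observation. Consider a copy of $F^{(r)}$ and a partition $[n]=S\cup V_1\cup\dots\cup V_k$ with $|S|=s$. Let $I\subseteq V(F)$ consist of the skeleton vertices in $S$, together with one end of each edge that has an added vertex in $S$. Then the following holds.
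\begin{itemize}
\item[(F3)] We have $|I|\le s$, the sets $V_i$ induce a $k$-partition of $F-I$, and every inner edge of $F-I$ in $V_i$ is expanded by a member of $E_i$.
\end{itemize}

\section{3-uniform hypergraphs}

\begin{proof}[Proof of Theorem~\ref{three}]
The lower bound is \eqref{lower}. By Lemma~\ref{collection}(i) and (iii), a rainbow $F^{(3)}$-free coloring has at most $\ex(n,3,\cF_1)+\tau n(|F|-1)$ colors. This proves (i).

For (ii), let $1/n\ll\delta\ll1/M\ll1/\tau$. Consider a rainbow $F^{(3)}$-free coloring with at least $\ex(n,3,\cF_1)$ colors. Take $\{(Q_i,P_i):i\in[m]\}$ and $G$ as in Lemma~\ref{collection}. It suffices to prove that $m<M$, so suppose that $m\ge M$. Since $T_p(n,3)$ is $\cF_1$-free,
\[
|G|\ge\ex(n,3,\cF_1)-O(n)\ge t_p(n,3)-O(n).
\]
Some $F-e$ has chromatic number $p$. So Lemma~\ref{stability} gives a balanced partition $[n]=V_1\cup\dots\cup V_k$ with at most $\delta n^3$ missing triples.

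\begin{claim}\label{neighbors}
Every vertex $v$ satisfies $|N_j(\{v\})|\ge n/(8k^2)$ for all but at most one $j\in[k]$.
\end{claim}

\begin{proof}
We use a standard symmetrization; compare \cite{G}. Choose $\tau$ vertices of $V_1\setminus\{v\}$, each lying in $O(\delta n^2)$ missing triples. Let $\Lambda$ be the set of crossing pairs that avoid $V_1\cup\{v\}$ and form an edge of $G$ with each chosen vertex. Replace the link sets of $v$ by $\Lambda$. The resulting 3-graph is still $\cF_1$-free, because in any copy through $v$ we could replace $v$ by an unused chosen vertex. Therefore
\[
d_G(v)\ge|\Lambda|-O(n)\ge\binom{k-1}2\frac{n^2}{k^2}-O(\delta n^2).
\]
If the claim failed for $v$, we would have
\[
d_G(v)\le\left(\frac{(k-2)^2}2+\frac14+o(1)\right)\frac{n^2}{k^2}.
\]
These bounds are incompatible, since $\binom{k-1}2-(k-2)^2/2=(k-2)/2\ge1/2$.
\end{proof}

By Lemma~\ref{collection}(i), each $V(Q_i)$ meets at most $2\tau^2$ of the terminal pairs. Tur\'an's theorem therefore gives at least $m/(4\tau^2+1)$ indices such that $P_j\cap V(Q_i)=\emptyset$ for any two distinct ones $i,j$. Write $P_i=\{u_i,v_i\}$. After renumbering the parts, Claim~\ref{neighbors} gives a set $J$, containing at least a $1/k$ fraction of these indices, such that $|N_j(\{u_i\})|\ge n/(8k^2)$ for all $i\in J$ and $j\ge2$.

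Choose a random element of $V_2\times\dots\times V_k$. Let $Y$ count the indices $i\in J$ for which $u_i$ forms a big pair with every coordinate. Then $\mathbb EY\ge\rho|J|$, where $\rho=(9k)^{1-k}$. Put $h=|V(F)|+1$. As $M$ is large, convexity gives
\[
\mathbb E\binom Yh\ge(\rho/2)^h\binom{|J|}h.
\]
So there is an $h$-set $J'\subseteq J$ such that $D=\{u_i:i\in J'\}$ satisfies $|N_j(D)|\ge(\rho/2)^h|V_j|$ for all $j\ge2$.

For each $j\ge2$, map the vertices of $U_j$ at random into $N_j(D)$. By (F1), we can do so injectively, avoiding the pairs $P_i$ with $i\in J'$, and with all crossing pairs among the images big. If there is an inner edge outside $U_1$, expand it using a new vertex outside these pairs. Its color belongs to at most one $C(Q_i)$, and we discard that index from $J'$.

Map $U_1$ injectively to the remaining vertices $u_i$. Each component of $F[U_1]$ has at most one cycle, so $F[U_1]$ can be oriented with all outdegrees at most one. Expand an edge directed from $u_i$ to $u_j$ by $\{u_i,v_i,u_j\}$. By \eqref{terminal}, the color of this triple belongs to $C(Q_i)$. Thus the inner edges have been expanded with distinct added vertices and distinct colors. All other edges of $F$ are big, so there is a rainbow $F^{(3)}$, a contradiction.
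\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact} for $r=3$]
For the lower bound, take a rainbow $T_{p,s}(n,3)$ with partition $S\cup V_1\cup\dots\cup V_k$. The families $E_1,\dots,E_k$ partition the remaining triples. Using new colors $1,\dots,\ell-1$, give $E_i$ the color $\min\{i,\ell-1\}$. By (F3), a rainbow $F^{(3)}$ would yield a set $I$ with $|I|\le s$ and a $k$-partition of $F-I$ with at most $\ell-1$ inner edges, no two in the same part. This contradicts the definition of $\ell$. Hence $\ar(n,3,F^{(3)})\ge t_{p,s}(n,3)+\ell$.

For the upper bound, suppose that a rainbow $F^{(3)}$-free coloring has at least $t_{p,s}(n,3)+\ell$ colors. Take the partition from Lemma~\ref{mono}, and let $T$ consist of the triples that are crossing or meet $S$. Since $|T|\le t_{p,s}(n,3)$, at least $\ell$ of the families $E_i$ have distinct colors, say $E_1,\dots,E_\ell$. In particular, $\ell\le k$.

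Moreover, $T$ has a rainbow subgraph $G$ with $|T\setminus G|\le k$. Every pair that is crossing or meets $S$ is big in $G$. Take a set $I$ and a partition of $F-I$ witnessing the class $\ell$. Map $I$ into $S$ and the parts into $V_1,\dots,V_k$, so that the inner edges lie in $V_1,\dots,V_\ell$. Expand each inner edge using a new vertex outside $S$. These triples have distinct colors, and all other edges of $F$ are big. We obtain a rainbow $F^{(3)}$, a contradiction.
\end{proof}

\section{$r$-uniform hypergraphs with $r\ge4$}

\begin{proof}[Proof of Theorem~\ref{four}]
The lower bound is \eqref{lower}. By Lemma~\ref{collection}(ii) and (iii), a rainbow $F^{(r)}$-free coloring has at most $\ex(n,r,\cF_1)+4\tau^2(|F|-1)$ colors. This proves (i).

For (ii), note that the hypothesis forces $\binom nr\ge2\tau^3\binom{n-1}{r-1}$. Thus $n\ge2r\tau^3$, which leaves enough vertices for all the choices below. Suppose that a rainbow $F^{(r)}$-free coloring has at least $\ex(n,r,\cF_1)+2$ colors, and let $G$ contain one edge of each color. We shall find a color that appears in every near-copy. Deleting the edge of that color from $G$ then leaves an $\cF_1$-free $r$-graph with more than $\ex(n,r,\cF_1)$ edges, which is impossible.

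Deleting any $2\tau^3$ vertices from $G$ leaves more than $\ex(n,r,\cF_2)$ edges. So we can greedily find vertex-disjoint copies $R_1,\dots,R_{2\tau^2}$ of members of $\cF_2$ in $G$. Their color sets are disjoint. Let $P_i,P_i'\subseteq V(R_i)$ be the images of the two deleted edges.

Say that $R_i$ is \emph{apart} from a near-copy if they share no vertex and no color. Each near-copy is apart from all but at most $2\tau$ of the $R_i$. If $R_i$ is apart from $(Q,P)$, choose an $r$-set $f_i(Q,P)\supseteq P\cup P_i$ whose other vertices lie outside $V(Q)\cup\bigcup_jV(R_j)$. Its color belongs to $C(Q)$ by \eqref{terminal}. Hence adding this edge to $R_i$ gives a near-copy with terminal pair $P_i'$.

Since $|G|>\ex(n,r,\cF_1)$, there is a near-copy $(Q_0,P_0)$. It has fewer than $|F|\le\tau/2$ colors. So there are a color $c_0\in C(Q_0)$ and a set $J$ of indices, with
\[
|J|\ge\frac{2\tau^2-2\tau}{\tau/2}\ge2\tau+2,
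\]
such that $R_i$ is apart from $(Q_0,P_0)$ and $C(f_i(Q_0,P_0))=c_0$ for all $i\in J$.

Now let $(Q,P)$ be any near-copy. Choose distinct $i,j\in J$ with $R_i$ and $R_j$ apart from $(Q,P)$. Put $f=f_i(Q_0,P_0)$ and $g=f_j(Q,P)$. Consider the near-copies $(R_i\cup\{f\},P_i')$ and $(R_j\cup\{g\},P_j')$. The terminal pair of each is disjoint from the vertex set of the other, so they share a color by Lemma~\ref{two}. However, $C(R_i)\cap C(R_j)=\emptyset$, $C(f)\notin C(R_j)$ and $C(g)\notin C(R_i)$. Therefore $c_0=C(f)=C(g)\in C(Q)$, as required.
\end{proof}

Call a 2-graph \emph{$p$-forest-like} if it has a $(p-1)$-partition whose inner edges form a forest inside one part.

\begin{corollary}\label{cor}
Let $p>r\ge4$. If no $F-e$ is $p$-forest-like but some $F-e-e'$ is, then $\ar(n,r,F^{(r)})=\ex(n,r,\cF_1)+2$ for large $n$.
\end{corollary}

\begin{proof}
Add to one part of $T_p(n,2)$ a graph of girth greater than $|V(F)|$ with $\Omega(n^{1+c})$ edges, where $c>0$ is a constant. The resulting graph contains no $F-e$. Its $r$-cliques form an $\cF_1$-free $r$-graph, so $\ex(n,r,\cF_1)\ge t_p(n,r)+\Omega(n^{r-1+c})$.

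For $\chi(H)=p>r$, the theorems of Gerbner \cite{G} and of Ma and Qiu \cite{MQ} together give
\[
\ex(n,r,\{H^{(r)}\})\le t_p(n,r)+O\bigl(n^{r-2}\ex(n,2,\mathcal D(H))+n^{r-1}\bigr).
\]
Here $\mathcal D(H)$ consists of the graphs obtained by deleting $p-2$ color classes from a proper $p$-coloring of $H$. A $p$-forest-like graph is contained in such an $H$ for which $\mathcal D(H)$ contains a forest. Hence $\ex(n,r,\cF_2)\le t_p(n,r)+O(n^{r-1})$, and Theorem~\ref{four}(ii) applies.
\end{proof}

For instance, the corollary covers the complete $p$-partite graph $F=K_{2,3,\dots,3}$. Deleting two suitable edges turns $K_{2,3}$ into a tree. On the other hand, removing $p-2$ independent sets from any $F-e$ leaves at least five vertices, and any five vertices span at least five edges of $F-e$.

\begin{proof}[Proof of Theorem~\ref{example}]
Put $s=2q$. To construct $F$, take a set $A=\{a_1,\dots,a_s\}$, the triangle $a_1a_2a_3$, and $s+2$ disjoint edges $y_jz_j$ outside $A$. For each $i\in[s]$ and $j\in[s+2]$, add a clique on $a_i,y_j,z_j$ and $p-3$ new vertices. This graph has three properties.
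\begin{itemize}
\item[(P1)] \emph{There is a $k$-partition whose inner edges are the $y_jz_j$, all in one part.} Put all $y_j,z_j$ in the first part, and color $F[A]$ properly with the other $k-1\ge3$ parts. The new vertices of each clique go into the $k-2$ parts that this clique does not yet use.
\item[(P2)] \emph{$F-A$ is $k$-colorable.} Give all $y_j$ the first color and all $z_j$ the second, and use the other colors on the new vertices.
\item[(P3)] \emph{If $I\subseteq V(F)$, $E\subseteq F$, $|I|+|E|\le s+1$ and $F-I-E$ is $k$-colorable, then $A\subseteq I$.} Indeed, each $a_i$ lies in $s+2$ cliques of order $p$ that pairwise meet only in $a_i$.
\end{itemize}
By (P1) and (P3), $\chi(F)=\chi(F-e)=p$ for every edge $e$.

We first give the coloring. In $T_{p,s}(n,r)$, split $S$ into pairs $S_1,\dots,S_q$. Let $G^*$ be obtained by deleting each edge whose intersection with $S$ is a pair other than $S_1,\dots,S_q$. Make $G^*$ rainbow, and use new colors $0,1,\dots,q-1$ on the other $r$-sets as follows. Non-crossing sets avoiding $S$ receive color $0$. A set $f$ with $f\cap S=\{u,v\}$, where $u\in S_i$, $v\in S_j$ and $i<j$, receives color $i$.

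\begin{claim}\label{free}
This coloring is rainbow $F^{(r)}$-free.
\end{claim}

\begin{proof}
Suppose that there is a rainbow copy. Let $I$ be the set of its skeleton vertices in $S$. Let $E$ be the set of inner edges of $F-I$ in the partition induced by $V_1,\dots,V_k$. At most $s-|I|$ edges of $E$ have an added vertex in $S$, and the others are expanded in color $0$. Thus $|I|+|E|\le s+1$.

By (P3), $A$ is mapped onto $S$. So the three $r$-sets expanding the triangle $a_1a_2a_3$ meet $S$ exactly in their skeleton pairs. If the triangle meets three different sets $S_i$, then its two edges at the vertex of smallest index $i$ have the same color. Otherwise two of its vertices form some $S_i$, and their edges to the third vertex have the same color. In both cases the copy is not rainbow.
\end{proof}

\begin{claim}\label{turan}
For large $n$, we have $\ex(n,r,\cF_1)\le|G^*|$.
\end{claim}

\begin{proof}
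Let $G$ be $\cF_1$-free with $|G|\ge|G^*|$. By (P1), Lemma~\ref{structure} applies with $H=F-y_1z_1$. Let $S\cup V_1\cup\dots\cup V_k$ now denote the partition it gives. At most $t_p(n-s,r)$ edges of $G$ avoid $S$. It therefore suffices to show that at most $q\binom{n-s}{r-2}$ edges meet $S$ in exactly two vertices.

Suppose that two such edges $f,f'$ have exactly one common vertex and that it lies in $S$. Map $A$ onto $S$ so that $f$ and $f'$ expand $a_1a_2$ and $a_1a_3$. By Lemma~\ref{structure}(iii), each vertex of $S$ lies in $O(\eps n)$ small pairs. Using (P2) and (F2), we can greedily place $F-A$ outside $S\cup f\cup f'$ so that all edges of $F$ outside the triangle are big. Then $G$ contains $(F-a_2a_3)^{(r)}$, a contradiction.

Call a pair $P\subseteq S$ \emph{thick} if more than $rn^{r-3}$ edges meet $S$ exactly in $P$. One of these edges avoids any given $r-2$ vertices outside $S$. By the previous paragraph, no edge meets $S$ exactly in a pair that shares one vertex with a thick pair. In particular, the thick pairs are disjoint. If there are $q$ of them, they cover $S$ and no other pair occurs, which gives the required bound. Otherwise the number of edges in question is at most
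\[
(q-1)\binom{n-s}{r-2}+O(n^{r-3})<q\binom{n-s}{r-2}.\qedhere
\]
\end{proof}

Our coloring has $|G^*|+q$ colors. Claims~\ref{free} and \ref{turan} now give $\ar(n,r,F^{(r)})\ge\ex(n,r,\cF_1)+q+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact} for $r\ge4$]
For the lower bound, take a rainbow $T_{p,s}(n,r)$ and give all other $r$-sets one new color. By (F3), a rainbow $F^{(r)}$ would yield a set $I$ with $|I|\le s$ and a $k$-partition of $F-I$ with at most one inner edge. This contradicts (C1).

For the upper bound, apply Lemma~\ref{mono} to a rainbow $F^{(r)}$-free coloring with at least $t_{p,s}(n,r)$ colors. Since $r\ge4$, any two families $E_i$ and $E_j$ have a common member. Thus $\bigcup_iE_i$ is monochromatic. There are at most $t_{p,s}(n,r)$ other $r$-sets, so the coloring has at most $t_{p,s}(n,r)+1$ colors.
\end{proof}

\end{document}
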